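# Kernels for Feedback Arc Set in Multipartite Tournaments and for Threshold Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multipartite tournament is an orientation of a complete multipartite graph. We show that deciding whether it can be made acyclic by removing $k$ arcs admits a kernel with $O(k)$ vertices, with a constant independent of the number of parts. The best previous bound was $O(k^2)$, already for bipartite tournaments. We also give linear vertex kernels for Threshold Editing, Threshold Completion and Threshold Deletion, and for the three corresponding problems on chain graphs with a prescribed bipartition. Here too the best known kernels were quadratic. All our algorithms are deterministic and only delete vertices. They extend the safe partitions used by Bessy et al. for tournaments, by allowing a vertex to straddle several parts of the partition.

## 1 Introduction

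A *multipartite tournament* is a directed graph whose vertices are colored so that two vertices of different colors are joined by exactly one arc, and two vertices of the same color by none. Two colors give the bipartite tournaments, and pairwise distinct colors give the tournaments. Our main problem is the following.

> **$k$-Feedback Arc Set in Multipartite Tournaments ($k$-FASMT):** Given a multipartite tournament $T$ and a positive integer $k$, can $T$ be made acyclic by removing at most $k$ arcs?

Its restrictions to tournaments and to bipartite tournaments are called $k$-FAST and $k$-FASBT.

We also treat some undirected relatives. A graph is a *threshold graph* if each of its non-empty induced subgraphs has an isolated or a dominating vertex. Threshold Editing asks whether a graph can be turned into a threshold graph by changing the adjacency of at most $k$ pairs. Threshold Completion allows only additions of edges, and Threshold Deletion only deletions. A bipartite graph is a *chain graph* if the neighborhoods on one side are totally ordered by inclusion. The problems Bipartite Chain Editing, Completion and Deletion are defined likewise, with the bipartition given and fixed.

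The problem $k$-FASBT models ranking from comparisons made between two groups. It is NP-complete [10], fixed parameter tractable [7], and has a 4-approximation [18]. Yannakakis [17] proved Bipartite Chain Completion NP-complete on the way to the hardness of Minimum Fill-In. The hardness of Threshold Editing was a long-standing question, settled by Drange et al. [8].

A *kernel with $g(k)$ vertices* is a polynomial time algorithm that replaces an instance by an equivalent one on at most $g(k)$ vertices. For $k$-FAST, Bessy et al. [3] improved the quadratic kernels of [1, 7] to $(2+\epsilon)k$ vertices. For $k$-FASBT, Misra et al. [12] obtained $O(k^3)$ vertices and Xiao and Guo [16] obtained $O(k^2)$. Paul, Perez and Thomassé [13] applied the method of [3] to both problems. They recovered a linear bound for tournaments, but again a quadratic one for bipartite tournaments. For threshold and chain graphs, the first polynomial kernels of Guo [9] were followed by the quadratic kernels of Bessy and Perez [4] and Drange et al. [8]; see the survey [6]. Linear kernels are known for completion to the larger class of split graphs [2]. To our knowledge, no subquadratic kernel was known for $k$-FASBT or for any of the six undirected problems above.

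We obtain linear vertex kernels for all of them.

| Problem | Previous bound | This paper |
|---|---|---|
| $k$-FASBT, Bipartite Chain Editing | $O(k^2)$ [8, 13, 16] | $580k$ |
| $k$-FASMT | no subquadratic bound | $580k$ |
| Threshold Editing | $O(k^2)$ [8] | $342k+4$ |
| Threshold Completion and Deletion | $O(k^2)$ [8] | $6k$ |
| Bipartite Chain Completion and Deletion | $O(k^2)$ [4, 8] | $6k$ |

We have not tried to optimize the constants. For tournaments the bound of [3] remains much better.

Our starting point is the *safe partition* of [3]. There, an ordering is cut into intervals so that the backward arcs between intervals are paid for by forward arcs between intervals. The partition is found by contracting intervals that hold too many backward arcs. Colors cause two difficulties. First, a vertex passes the vertices of its own color for free, so it cannot be assigned to one interval in advance. Second, there may be $\Theta(k)$ classes of twins, and the rule of [12] keeps $k+1$ vertices in each. We therefore let a vertex straddle several cuts, and reserve a few twins for it at each of them. A linear program decides which cuts to give up and which vertices straddle the others. The initial ordering comes from the conflict packing technique of [13], and the program is rounded with a random threshold, a standard device for problems with penalties [15].

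Section 2 fixes notation and recalls some facts on threshold graphs. Section 3 introduces our version of safe partitions and gives the kernel for $k$-FASMT. Section 4 treats threshold graphs, and Section 5 lists some open questions.

## 2 Preliminaries

We write $n$ for the number of vertices, and $\mathrm{col}(u)$ for the color of a vertex $u$ of a multipartite tournament $T$. An arc $wu$, directed from $w$ to $u$, is *backward* in an ordering $\sigma$ if $u<_\sigma w$, and *forward* otherwise. The minimum size $\mathrm{fas}(T)$ of a feedback arc set equals the minimum number of backward arcs in an ordering. For a set $D$ of arcs or pairs, $\deg_D(u)$ is the number of members of $D$ containing $u$.

In an undirected graph, $N(u)$ and $N[u]$ are the open and closed neighborhoods of $u$. A set of vertices is *nested* if their open neighborhoods are totally ordered by inclusion. A nested set is independent. When a graph $H$ is obtained from $G$ by changing some pairs, the vertices of these pairs are *affected*. Threshold graphs are closed under complementation and under taking induced subgraphs, and they have the following characterizations.

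**Lemma 2.1** ([5, 11]). *For a graph $H$, the following are equivalent.*

1. *$H$ is a threshold graph.*
2. *For all distinct vertices $a,b,c,d$, if $ab$ and $cd$ are edges and $ac$ is not, then $bd$ is an edge.*
3. *$H$ has a vicinal order, that is, a linear order $\prec$ such that $u\prec w$ implies $N(u)\setminus\{w\}\subseteq N(w)$.*
4. *The vertices of $H$ can be partitioned into a clique and a nested set.*

We shall assemble threshold graphs with the following composition, which goes back to Tyshkevich [14].

**Lemma 2.2.** *Let $H$ be a threshold graph and let $K,L$ be disjoint subsets of $V(H)$. Let $H'$ be a graph on the disjoint union $K\cup L\cup M$ such that*

- *$H'[M]$ is a threshold graph;*
- *each vertex of $K$ is adjacent to all other vertices of $K\cup M$;*
- *no vertex of $L$ has a neighbor in $L\cup M$;*
- *$H'$ agrees with $H$ between $K$ and $L$.*

*Then $H'$ is a threshold graph.*

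*Proof.* Let $S$ be a set of vertices not contained in $M$. If $S\cap L$ is empty, any vertex of $S\cap K$ dominates $H'[S]$. Otherwise let $u$ be the first vertex of $S\cap L$ in a vicinal order of $H$. Either $u$ is isolated in $H'[S]$, or it has a neighbor in $S\cap K$. Such a neighbor is adjacent to all of $S\cap L$, so it dominates $H'[S]$. ∎

Each of our reduction rules deletes a vertex $v$ and keeps $k$. A rule is *sound* if it does not change the answer. As all our target classes are hereditary, it suffices to show that a solution without $v$ yields a solution with $v$ that is no more expensive.

## 3 A kernel for $k$-FASMT

We first describe our partitions abstractly, since they are used again in Section 4.2. We then apply them to multipartite tournaments.

### 3.1 Frames

**Definition 3.1.** A *layout* on a finite set $V$ consists of the following.

- A *position* $p(u)\in\{\frac12,1,\frac32,\dots,t+\frac12\}$ for each $u\in V$. The integers $1,\dots,t$ are the *cuts*. Each set $X_j=p^{-1}(j)$ is non-empty, and $s_j=|X_j|$ is the *size* of the cut $j$. We put $X=X_1\cup\dots\cup X_t$.
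- A set $Y\subseteq V\setminus X$ of *mobile* vertices and, for each $u\in Y$, a set of cuts that $u$ *may cross*.
- A set of *conflicts*. Each conflict has a list of *tests* $(j,U)$, where $j$ is a cut, $U\subseteq Y$ and $|U|\le 2$.

**Definition 3.2.** A *frame* $\mathcal F$ consists of a set $J$ of *kept* cuts and, for each $u\in Y$, a closed real interval $Z_u$ containing $p(u)$, such that $u$ may cross every kept cut in $Z_u$. The other cuts are *dropped*. A vertex $u$ *straddles* $j$ if $u\in Y$ and $j\in Z_u$. A conflict is *exposed* if it has a test $(j,U)$ such that $j$ is kept and no vertex of $U$ straddles $j$. We write $\mathrm{ex}(\mathcal F)$ for the number of exposed conflicts.

The vertices of $X_j$, for $j$ kept, are the *anchors*. The kept cuts divide the real line into open intervals, called *gaps*. A *cell* is a gap or a kept cut. The cells play the role of the parts of a safe partition, and the exposed conflicts that of the backward arcs between parts.

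The *initial frame* $\mathcal F_0$ keeps all cuts and has $Z_u=\{p(u)\}$. A frame $\mathcal F'$ *extends* $\mathcal F$ if $J'\subseteq J$ and $Z'_u\supseteq Z_u$ for all $u\in Y$. An extension never exposes a new conflict. Its *price* is

$$\mathrm{pr}(\mathcal F,\mathcal F')=\sum_{j\in J\setminus J'}s_j+\bigl|\{(u,j): u\in Y,\ j\in J\cap (Z'_u\setminus Z_u),\ u\text{ may cross }j\}\bigr|.$$

**Definition 3.3.** Let $\lambda$ be a positive integer. A frame $\mathcal F$ is *$\lambda$-safe* if

- (S1) $s_j>4f_j$ for every kept cut $j$, where $f_j$ is the number of vertices straddling $j$;
- (S2) every extension $\mathcal F'$ of $\mathcal F$ satisfies $\mathrm{pr}(\mathcal F,\mathcal F')\ge\lambda\,(\mathrm{ex}(\mathcal F)-\mathrm{ex}(\mathcal F'))$.

Condition (S2) is the counterpart of the absence of dense intervals in [3]. To reach it we look for good extensions approximately. Let

$$\mu_\lambda(\mathcal F)=\min\{\mathrm{pr}(\mathcal F,\mathcal F')+\lambda\,\mathrm{ex}(\mathcal F'):\mathcal F'\text{ extends }\mathcal F\}.$$

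**Lemma 3.4.** *Given a frame $\mathcal F$, one can compute in polynomial time an extension $\mathcal F'$ with $\mathrm{pr}(\mathcal F,\mathcal F')+3\lambda\,\mathrm{ex}(\mathcal F')\le3\mu_\lambda(\mathcal F)$.*

*Proof.* Take variables $\alpha_j,\beta_{u,j},\gamma_e\in[0,1]$ for $j\in J$, $u\in Y$ and each conflict $e$. Impose

$$
\begin{aligned}
\beta_{u,j}&=1 &&\text{if } j\in Z_u,\\
\beta_{u,i}&\ge\beta_{u,j} &&\text{if } i \text{ lies between } p(u)\text{ and } j,\\
\alpha_j&\ge\beta_{u,j} &&\text{if } u\text{ may not cross } j,\\
\gamma_e+\alpha_j+\textstyle\sum_{u\in U}\beta_{u,j}&\ge1 &&\text{for each test }(j,U)\text{ of } e\text{ with } j\in J.
\end{aligned}
$$

Minimize $\sum_j s_j\alpha_j+\sum\beta_{u,j}+\lambda\sum_e\gamma_e$, where the middle sum is over the pairs such that $j\notin Z_u$ and $u$ may cross $j$. Every extension gives a $0/1$ solution, whose variables record dropping, straddling and being exposed. So the optimum is at most $\mu_\lambda(\mathcal F)$.

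Fix an optimal solution and choose $\theta$ uniformly in $(0,1]$. Drop $j$ if $3\alpha_j\ge\theta$. Let $Z'_u$ be the smallest interval containing $Z_u$ and all $j$ with $3\beta_{u,j}\ge\theta$. By the first two constraints, a cut $j\in J$ lies in $Z'_u$ exactly when $3\beta_{u,j}\ge\theta$. By the third, we obtain a frame $\mathcal F'$. Its expected price is at most three times the first two sums of the objective.

If $\theta\le1-\gamma_e$, then in the constraint of each test of $e$, one of the at most three variables other than $\gamma_e$ is at least $\theta/3$. So $e$ is exposed with probability at most $\gamma_e$. The required inequality thus holds in expectation. Only polynomially many frames arise as $\theta$ varies, and we return the best one. ∎

**Lemma 3.5.** *One can compute in polynomial time a $\lambda$-safe frame whose dropped cuts have total size at most $12\mu_\lambda(\mathcal F_0)$.*

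*Proof.* Start from the extension of $\mathcal F_0$ given by Lemma 3.4, and repeat the following on the current frame $\mathcal F$.

1. If a kept cut violates (S1), drop it.
2. Otherwise compute $\mathcal F'$ by Lemma 3.4. If $\mathrm{pr}(\mathcal F,\mathcal F')+3\lambda\,\mathrm{ex}(\mathcal F')<3\lambda\,\mathrm{ex}(\mathcal F)$, replace $\mathcal F$ by $\mathcal F'$. If not, stop.

Each round but the last decreases the number of kept cuts or of exposed conflicts, so there are polynomially many rounds. At the end (S1) holds. Moreover $\lambda\,\mathrm{ex}(\mathcal F)\le\mu_\lambda(\mathcal F)$, which is (S2).

Let $\Pi$ be the total price of the extensions adopted so far from Lemma 3.4. The quantity $\Pi+3\lambda\,\mathrm{ex}(\mathcal F)$ starts at no more than $3\mu_\lambda(\mathcal F_0)$ and never increases. A cut dropped by one of these extensions contributes its size to $\Pi$. A cut $j$ dropped in step 1 has size at most $4f_j$, and each of the $f_j$ vertices straddling it has contributed one unit to $\Pi$ through the pair $(u,j)$. So the dropped cuts have total size at most $4\Pi$. ∎

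The next lemma distributes the vertices among the cells. A straddling vertex is placed according to a given order, which will come from a solution.

**Lemma 3.6.** *Let $\mathcal F$ satisfy (S1), let $v$ be an anchor, let $\prec$ be a linear order on $V\setminus\{v\}$, and let $D$ be a set of pairs of $V\setminus\{v\}$. One can choose a vertex $x_j\in X_j\setminus\{v\}$ for every kept cut with $f_j>0$, and place every vertex of $V$ in a cell, so that the following hold.*

- (P1) *Each anchor is placed at its own cut, and every other vertex in a gap.*
- (P2) *If $j$ is kept and $u\notin X_j$ does not straddle $j$, then the cell of $u$ is on the same side of $j$ as $p(u)$.*
- (P3) *If $u$ straddles the right end $j$ of its gap, then $u\prec x_j$. If it straddles the left end $j$, then $x_j\prec u$.*
- (P4) *Call a pair $uw$ covered if $u$ straddles a kept cut $j$ with $x_jw\in D$. At most $|D|/2$ pairs are covered.*

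*Proof.* Choose $x_j\in X_j\setminus\{v\}$ with $\deg_D(x_j)$ minimum. By (S1), $|X_j\setminus\{v\}|\ge4f_j$. So the number of covered pairs is at most

$$\sum_j f_j\deg_D(x_j)\le\frac14\sum_{x\in X}\deg_D(x)\le\frac{|D|}2 .$$

A vertex $u$ that straddles no kept cut goes to the cell containing $p(u)$. Suppose that $u$ straddles the kept cuts $j_1<\dots<j_r$. These are consecutive among the kept cuts. Take the largest $i$ with $x_{j_i}\prec u$, and place $u$ in the gap immediately to the right of $j_i$. If there is no such $i$, use the gap immediately to the left of $j_1$. Then (P1)–(P3) hold. ∎

### 3.2 A linear kernel for $k$-FASMT

Let $(T,k)$ be an instance with vertex set $V$. We begin with an ordering whose backward arcs involve few vertices. For tournaments and bipartite tournaments, an ordering satisfying (a) and (b) below is constructed in [13].

**Lemma 3.7.** *In polynomial time one can either conclude that $\mathrm{fas}(T)>k$, or find a family $\mathcal C$ of at most $k$ arc-disjoint directed cycles of length at most four, with vertex set $Y$, and an ordering $\sigma$ of $V$ such that*

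- (a) *every directed cycle of length at most four shares an arc with $\mathcal C$;*
- (b) *every backward arc of $\sigma$ has both ends in $Y$;*
- (c) *moving one vertex of $Y$ never yields an ordering that satisfies (b) and has fewer backward arcs.*

*Proof.* Build a maximal family $\mathcal C$ greedily. If $|\mathcal C|>k$, then $\mathrm{fas}(T)>k$. Otherwise let $T'$ be the spanning subdigraph formed by the arcs with an end outside $Y$.

Suppose that $T'$ has a directed cycle, and take a shortest one. It shares no arc with $\mathcal C$, so its length is at least five. Write it as $x\,u_1u_2u_3\dots$ with $x\notin Y$. As $u_2$ and $u_3$ have different colors, one of them is joined to $x$. This chord belongs to $T'$ and gives a shorter directed cycle, a contradiction.

Hence $T'$ has a topological ordering, which satisfies (b). We obtain (c) by making improving moves, of which there are at most $n^2$. ∎

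We now define a layout. Put $X=V\setminus Y$. A *run* is a maximal interval of $\sigma$ whose vertices have the same color. Let $R_1,\dots,R_t$ be the runs that meet $X$, from left to right. Put $X_j=R_j\cap X$, and give the cut $j$ the color of this run. For $u\in Y$, put $p(u)=j+\frac12$, where $j$ is the number of runs $R_i$ that contain or precede $u$. We use two properties of the positions.

- (L1) If $\mathrm{col}(u)\ne\mathrm{col}(w)$ and $p(u)<p(w)$, then $u<_\sigma w$.
- (L2) Strictly between two cuts of the same color lies the position of a vertex of another color.

The first holds because positions never decrease from one run to a later one. For the second, take the vertex that follows the earlier of the two runs.

The mobile vertices are those of $Y$, and each may cross exactly the cuts of its own color. The conflicts are the backward arcs $wu$ of $\sigma$. The tests of $wu$ are the pairs $(j,\{u,w\})$ with $p(u)<j<p(w)$. All the properties used below are invariant under exchanging left and right and reversing all arcs, so we treat only one of two symmetric cases.

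Fix a frame $\mathcal F$. An arc is *settled* if one of its ends is an anchor, or if a kept cut lies strictly between the positions of its ends and is straddled by neither end. The ends of a settled arc have different positions. The exposed conflicts are exactly the settled backward arcs of $\sigma$.

Let $\tau$ be an ordering of $V$, or of $V\setminus\{v\}$ for some anchor $v$. Let $D$ be the set of settled arcs whose ends both occur in $\tau$ and are ordered differently by $\sigma$ and $\tau$. An anchor is *faithful* if it occurs in $\tau$ and meets no arc of $D$. Thus a faithful anchor compares with each vertex of another color in the same way in $\sigma$ and in $\tau$.

From $\tau$ we derive an extension $\mathcal F^\tau$. It keeps the set $J^\tau$ of kept cuts that have a faithful anchor. Consider a conflict $wu\in D$ and a cut $j\in J^\tau$ with $p(u)<j<p(w)$, and let $x\in X_j$ be faithful. We have $w<_\tau u$. One of $u,w$ has the color of $j$, since otherwise $u<_\tau x<_\tau w$. We enlarge the interval of this vertex just enough to contain $j$, and we do so for all such conflicts and cuts. If the vertex is $u$, then $x<_\tau w<_\tau u$, and therefore

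$$y<_\tau x<_\tau u\quad\text{for every } y\text{ occurring in }\tau\text{ with } y<_\sigma x\text{ and }\mathrm{col}(y)\ne\mathrm{col}(u).\tag{1}$$

**Lemma 3.8.** *$\mathcal F^\tau$ is a frame extending $\mathcal F$. It exposes no conflict of $D$, and $\mathrm{pr}(\mathcal F,\mathcal F^\tau)\le4|D|+1$.*

*Proof.* Suppose that the interval of $u$ is enlarged to the right to reach $j$. By (L1) and (1), no anchor of another color with position between $p(u)$ and $j$ is faithful. So every cut of $J^\tau$ in the enlarged interval has the color of $u$, and $\mathcal F^\tau$ is a frame. By construction it exposes no conflict of $D$.

At a newly dropped cut, every anchor other than $v$ meets $D$. These cuts therefore cost at most $1+\sum_{x\in X}\deg_D(x)$.

Now let $u\in Y$. Let $j_1<\dots<j_r$, with $r\ge1$, be the cuts of $J$ of color $\mathrm{col}(u)$ that lie to the right of $p(u)$ and are newly straddled by $u$. The cut $j_r$ was added because of a conflict $wu\in D$ with $p(w)>j_r$. By (L2), for each $i<r$ there is a vertex $y_i$ with

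$$\mathrm{col}(y_i)\ne\mathrm{col}(u)\quad\text{and}\quad j_i<p(y_i)<j_{i+1}.\tag{2}$$

In $\mathcal F$, neither $u$ nor $y_i$ straddles $j_1$, so the arc joining them is settled. By (1), it belongs to $D$ unless $y_i=v$. Together with $wu$, this gives at least $\max(1,r-1)\ge r/2$ arcs of $D$ joining $u$ to vertices on its right. Counting both sides, $u$ contributes at most $2\deg_D(u)$ to the price. The total is at most $1+2\sum_{u\in V}\deg_D(u)=4|D|+1$. ∎

**Rule 3.1.** *Compute a 20-safe frame by Lemma 3.5. If it has an anchor $v$, delete $v$.*

**Lemma 3.9.** *Rule 3.1 is sound. More precisely, $\mathrm{fas}(T-v)=\mathrm{fas}(T)$.*

*Proof.* Let $\mathcal F$ be the frame, and let $\tau$ be an optimal ordering of $T-v$. Define $D$ as above, and let $m$ be the number of conflicts in $D$. They are exposed in $\mathcal F$ but not in $\mathcal F^\tau$. By (S2) and Lemma 3.8, $20m\le4|D|+1$. Hence $m\le|D|/4$.

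Apply Lemma 3.6 with $\prec$ equal to $<_\tau$. Let $\tau'$ list the cells from left to right, ordering each cell as in $\tau$, with $v$ last in its cell. By (P1), (P2) and (L1), $\tau'$ orders the ends of every settled arc as $\sigma$ does. In particular all arcs at $v$ are forward. In passing from $\tau$ to $\tau'$, the $m$ conflicts of $D$ become backward, and the other $|D|-m$ arcs of $D$ become forward. No other settled arc changes status.

*Claim. An unsettled arc whose ends are ordered differently by $\tau$ and $\tau'$ is covered.*

Let its ends satisfy $u<_{\tau'}w$ and $w<_\tau u$. They are not anchors, so they lie in different gaps. Let $j$ be the right end of the gap of $u$, and let $j'\ge j$ be the left end of the gap of $w$. If $u$ does not straddle $j$ and $w$ does not straddle $j'$, then (P2) gives $p(u)<j\le j'<p(w)$. In that case $w$ does not straddle $j$ either, and the arc is settled, a contradiction.

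By symmetry we may thus assume that $u$ straddles $j$. Then $w<_\tau u<_\tau x_j$ by (P3). The color of $w$ differs from that of $j$, so $w$ does not straddle $j$, and $p(w)>j$ by (P2). Hence the arc joining $x_j$ and $w$ belongs to $D$. This proves the claim.

By (P4), the number of backward arcs increases by at most

$$m-(|D|-m)+|D|/2\le0 .$$

So $\mathrm{fas}(T)\le\mathrm{fas}(T-v)$, and the reverse inequality is clear. ∎

It remains to show that the rule applies to every large Yes-instance.

**Lemma 3.10.** *If $\mathrm{fas}(T)\le k$, then $\mu_{20}(\mathcal F_0)\le48k$.*

*Proof.* Let $\tau$ be an ordering of $V$ with a set $F$ of at most $k$ backward arcs. Consider $\mathcal F_0^\tau$. A conflict that it exposes is settled in $\mathcal F_0$ and is not in $D$, so it belongs to $F$. Thus $\mathrm{ex}(\mathcal F_0^\tau)\le k$. An unfaithful anchor meets $F$ by (b), so the dropped cuts cost at most $\sum_{x\in X}\deg_F(x)$.

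Let $u\in Y$, and let $j_1<\dots<j_r$ be the cuts of its color that it straddles to the right of $p(u)$. Among the arcs joining $u$ to later vertices of $\sigma$, let $\varphi$ be the number in $F$ and $\kappa$ the number used by $\mathcal C$. We show that

$$r\le2\varphi+\kappa+2.\tag{3}$$

Assume $r\ge2$. Choose $z_i\in X_{j_i}$ for each $i$, with $z_r$ faithful, and choose $y_1,\dots,y_{r-1}$ as in (2). By (L1), the vertices $z_1,y_1,z_2,\dots,y_{r-1},z_r$ appear in this order in $\sigma$. Let $W$ be the set of vertices between $u$ and $z_r$ in $\sigma$ whose color differs from $\mathrm{col}(u)$. It contains every $y_i$. By (1), every arc from $u$ to $W$ belongs to $F$.

Let $z$ be the first vertex of $W\cap X$, and let $W_0$ be the part of $W$ before $z$. If there is no such $z$, let $W_0=W$. Moving $u$ just past $W_0$ preserves (b). So, by (c), at least half of the arcs between $u$ and $W_0$ leave $u$.

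Consider now the indices $i$ with $y_i\notin W_0$. For all of them except possibly the first, $z<_\sigma z_i$. Then $u\,z\,z_i\,y_i$ is a directed path by (b), and none of its arcs is used by $\mathcal C$. By (a), either $uy_i$ is an arc, and then it lies in $F$, or $y_iu$ is an arc used by $\mathcal C$. Altogether $r-1\le2\varphi+\kappa+1$, which is (3).

Sum (3) over both sides of all $u\in Y$. Since $|Y|\le4k$ and $\mathcal C$ uses at most $4k$ arcs,

$$\mathrm{pr}(\mathcal F_0,\mathcal F_0^\tau)\le2\sum_{u\in V}\deg_F(u)+8k+4|Y|\le28k .$$

Adding $20\,\mathrm{ex}(\mathcal F_0^\tau)\le20k$ completes the proof. ∎

**Theorem 3.11.** *$k$-FASMT has a kernel with at most $580k$ vertices. The algorithm either answers No or returns an induced subdigraph with the same value of $\mathrm{fas}$. In particular, $k$-FASBT has a linear vertex kernel.*

*Proof.* While $n>580k$, apply Lemma 3.7 and answer No if it reports $\mathrm{fas}(T)>k$. Otherwise $|X|>576k$. On a Yes-instance, Lemmas 3.5 and 3.10 show that the frame of Rule 3.1 drops cuts of total size at most $12\cdot48k=576k$. So we answer No if this frame has no anchor. Otherwise we apply the rule and start again. There are at most $n$ rounds, each taking polynomial time. ∎

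**Corollary 3.12.** *Bipartite Chain Editing has a kernel with at most $580k$ vertices.*

*Proof.* Let the sides be $V_1$ and $V_2$. Direct each edge from $V_1$ to $V_2$, and each non-edge between the sides from $V_2$ to $V_1$. The resulting bipartite tournament is acyclic exactly when the graph is a chain graph, and changing a pair amounts to reversing an arc. This correspondence commutes with deleting vertices. ∎

## 4 Kernels for threshold modification problems

We start with completion, where the safe partition has three parts and can be certified by a matching. We then use frames for editing. Throughout, $G=(V,E)$ is the input graph, and neighborhoods without a subscript are taken in $G$.

### 4.1 A linear kernel for Threshold Completion

**Definition 4.1.** A *$v$-partition* is a partition $(K,L,M)$ of $V\setminus\{v\}$, with possibly empty parts, such that all neighbors of $L$ lie in $K$, and $N(v)$ is either $K$ or $K\cup M$. A *missing pair* is a non-edge $bu$ with $b\in K$ and $u\in K\cup M$. A *certificate* for it is a pair $\{q,w\}$ of distinct vertices with $q\in L$, $w\in L\cup M$ and $bq,uw\in E$. The partition is *safe* if the missing pairs can be given pairwise distinct certificates.

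Safety can be tested by computing a bipartite matching. We try at most two partitions for each vertex $v$, where in both cases $M$ consists of the remaining vertices.

- In the *lower* partition, $K=N(v)$ and $L=\{u\notin N[v]:N(u)\subseteq K\}$.
- In the *upper* partition, $L=V\setminus N[v]$ and $K$ is the set of neighbors of $L$. It is defined only when $L$ is independent.

**Rule 4.1.** *If the lower or the upper partition of a vertex $v$ is safe, delete $v$.*

**Lemma 4.2.** *Rule 4.1 is sound for Threshold Completion.*

*Proof.* Let $H$ be a threshold completion of $G-v$. Add all missing pairs, remove all edges between $L$ and $L\cup M$, and insert $v$ with its neighborhood in $G$. The resulting graph $H'$ contains $G$. The vertex $v$ is isolated or dominating in $H'[M\cup\{v\}]$, so $H'$ is a threshold graph by Lemma 2.2.

Let $bu$ be a missing pair that is not an edge of $H$, and let $\{q,w\}$ be its certificate. By Lemma 2.1(2), $qw$ is an edge of $H$. It is not an edge of $G$, and it has been removed. As the certificates are distinct, $H'$ has no more added edges than $H$. ∎

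**Theorem 4.3.** *Threshold Completion and Threshold Deletion have kernels with at most $6k$ vertices.*

*Proof.* The two problems are exchanged by complementation. It suffices to show that Rule 4.1 applies to every Yes-instance of Threshold Completion with $n>6k$.

Let $H=G+F$ be a threshold graph with $|F|\le k$. Fix a vicinal order $\prec$ of $H$, and a partition of $H$ into a clique $C$ and an independent set $I$. More than $4k$ vertices are unaffected, so one of $C,I$ contains a set $S$ of more than $2k$ unaffected vertices.

Go through the at most $2k$ pairs $(f,u)$, where $f\in F$ and $u$ is an end of $f$. Assign to $(f,u)$ the $\prec$-first vertex $a(f,u)$ of $S$ that is adjacent to $u$ and not yet assigned, if there is one. Some $v\in S$ remains unassigned. By the greedy choice,

$$\text{if } u\in N(v),\text{ then } a(f,u)\text{ exists and } N(a(f,u))\setminus\{v\}\subseteq N(v).\tag{4}$$

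(i) Suppose $S\subseteq I$, and take the lower partition of $v$. Then $K\subseteq C$, and (4) gives $a(f,b)\in L$ for every $f\in F$ and every end $b\in K$ of $f$. Let $f=bu$ be a missing pair.

If $u\in K$, then $f\in F$, and we use the certificate $\{a(f,b),a(f,u)\}$. If $u\in M$, then $u$ has a neighbor $w\notin K$, which must lie in $M$. In $H$, the pairs $vb$ and $wu$ are edges and $vw$ is not, so $f\in F$ by Lemma 2.1(2). We use $\{a(f,b),w\}$.

The vertices of $L$ in the certificate of $f$ are assigned to $f$. Hence the certificates are distinct.

(ii) Suppose $S\subseteq C$. The non-neighbors of $v$ lie in $I$, so the upper partition of $v$ is defined. Let $f=bu$ be a missing pair, and let $q\in L$ be a neighbor of $b$. In $H$, the pairs $qb$ and $vu$ are edges and $qv$ is not, so $f\in F$.

The vertex $w=a(f,u)$ is adjacent to $v$, and by (4) it has no neighbor in $L$. Thus $w\in M$, and $\{q,w\}$ is a certificate for $f$. Its only vertex outside $L$ is assigned to $f$, so again the certificates are distinct. ∎

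**Corollary 4.4.** *Bipartite Chain Completion and Bipartite Chain Deletion have kernels with at most $6k$ vertices.*

*Proof.* Turn one side into a clique. A chain completion of the input is then a threshold completion of the new graph. Conversely, by Lemma 2.1(3), a threshold completion induces a chain graph between the two sides. So the two optima agree, and they agree on all induced subgraphs as well. Theorem 4.3 therefore applies. For deletion, complement the pairs between the two sides. ∎

### 4.2 A linear kernel for Threshold Editing

Assume $n>342k+4$. A Yes-instance has at least $n-2k$ unaffected vertices. By Lemma 2.1(4), applied to a solution and to its complement, at least half of them form a nested set in $G$ or in the complement of $G$.

A largest nested set is a longest chain in a preorder, so it can be found in polynomial time. The problem is invariant under complementation. We may therefore answer No, or assume that we have a nested set of $G$ of size at least $n/2-k$. Call its $2k+2$ vertices with the largest neighborhoods the *guards*, and let $X$ be the rest of it. Then $|X|>168k$.

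Let $P_1\subsetneq\dots\subsetneq P_t$ be the neighborhoods of the vertices of $X$. Put $B=P_t$ and $Y=V\setminus(X\cup B)$. We define a layout with the following positions.

- A vertex of $X$ with neighborhood $P_j$ has position $j$.
- A vertex $b\in B$ has position $j-\frac12$, where $j$ is least with $b\in P_j$. Thus $b\in P_j$ if and only if $p(b)<j$.
- A vertex $a\in Y$ has position $j+\frac12$, where $j$ is the number of indices $i$ with $|P_i|\le|N(a)|$.

The vertices of $Y$ are mobile and may cross every cut.

The role of $\sigma$ is played by a reference graph $R$ on $V$. In $R$, the set $B$ is a clique, $V\setminus B$ is independent, and $u\notin B$ is adjacent to $b\in B$ exactly when $p(b)<p(u)$. The graphs $R$ and $G$ agree on every pair meeting $X$.

For $u\notin B$ and a cut $j$, say that a pair $uw$ is *governed by* $(j,u)$ if

$$j\le p(u)\text{ and } w\in P_j,\qquad\text{or}\qquad j\ge p(u)\text{ and } w\notin P_j.$$

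In the first case $uw$ is an edge of $R$, and in the second it is not. The conflicts are the pairs not contained in $B$ on which $G$ and $R$ differ. A conflict has the test $(j,\{u\})$ whenever it is governed by $(j,u)$. Here $u\in Y$, since no conflict meets $X$.

Fix a frame $\mathcal F$. A pair is *settled* if it is governed by some $(j,u)$ such that $j$ is kept and $u$ does not straddle $j$. Every pair containing an anchor is settled, and the exposed conflicts are exactly the settled ones.

Let $H$ be a threshold graph on $V$, or on $V\setminus\{v\}$ for some anchor $v$. Let $D$ be the set of settled pairs of $V(H)$ on which $H$ and $R$ differ. An anchor $x\in X_j$ is *faithful* if $x\in V(H)$ and $N_H(x)=P_j$, that is, if $x$ occurs in $H$ and meets no pair of $D$.

We define an extension $\mathcal F^H$. It keeps the set $J^H$ of kept cuts with a faithful anchor. For $a\in Y$, we enlarge $Z_a$ just enough to contain every $j\in J^H$ such that

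$$j<p(a)\text{ and } N_H(a)\subsetneq P_j,\qquad\text{or}\qquad j>p(a)\text{ and } N_H(a)\supsetneq P_j.\tag{5}$$

**Lemma 4.5.** *The frame $\mathcal F^H$ exposes no conflict of $D$, and $\mathrm{pr}(\mathcal F,\mathcal F^H)\le2|D|+1$.*

*Proof.* Let $aw\in D$ be a conflict with a test $(j,\{a\})$, where $j\in J^H$. A faithful anchor of $X_j$ is not adjacent to $a$ in $H$. So, by Lemma 2.1(3), one of $N_H(a)$ and $P_j$ contains the other. If $j<p(a)$, then $w\in P_j\setminus N_H(a)$. If $j>p(a)$, then $w\in N_H(a)\setminus P_j$. In both cases (5) holds, and $a$ straddles $j$ in $\mathcal F^H$.

As in Lemma 3.8, the newly dropped cuts cost at most $1+\sum_{x\in X}\deg_D(x)$. Let $j_1<\dots<j_r$ be the cuts of $J$ to the right of $p(a)$ that are newly straddled by $a$. If $r\ge1$, then $N_H(a)\supsetneq P_{j_r}$, so $|N_H(a)\setminus P_{j_1}|\ge r$. The corresponding edges of $H$ are governed by $(j_1,a)$, and hence belong to $D$.

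Similarly, if $a$ newly straddles the cuts $j'_1>\dots>j'_{r'}$ of $J$ on its left, then $|P_{j'_1}\setminus N_H(a)|\ge r'$. This gives $r'$ non-edges of $H$ at $a$ that belong to $D$. So $a$ contributes at most $\deg_D(a)$ to the price, and the bound follows. ∎

**Rule 4.2.** *Compute a 12-safe frame by Lemma 3.5. If it has an anchor $v$, delete $v$.*

**Lemma 4.6.** *Rule 4.2 is sound for Threshold Editing.*

*Proof.* Let $H$ be a threshold graph that differs from $G-v$ on at most $k$ pairs. Two guards are unaffected. They are non-adjacent and both are adjacent to all of $B$, so $B$ is a clique of $H$ by Lemma 2.1(2).

Let $m$ be the number of conflicts in $D$. By (S2) and Lemma 4.5, $12m\le2|D|+1$, and so $m\le|D|/4$.

Apply Lemma 3.6 with a vicinal order $\prec$ of $H$. Define a graph $H'$ on $V$ as follows.

- The set $B$ is a clique.
- Let $u\notin B$ and $b\in B$. If they lie in the same cell, they are adjacent as in $H$. Otherwise they are adjacent exactly when the cell of $b$ is to the left of the cell of $u$.
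- Two vertices outside $B$ are adjacent as in $H$ if both lie in the rightmost gap. Otherwise they are non-adjacent.

On the rightmost gap, $H'$ agrees with $H$. Add the other cells from right to left. A kept cut adds isolated vertices. A gap is added as in Lemma 2.2, with $K$ its part in $B$ and $L$ its part outside $B$. Hence $H'$ is a threshold graph.

By (P1) and (P2), $H'$ agrees with $R$ on every settled pair. In particular it agrees with $G$ on the pairs containing $v$. In passing from $H$ to $H'$, the $m$ conflicts of $D$ become modified pairs, and the other $|D|-m$ pairs of $D$ cease to be modified. No other settled pair changes.

Consider an unsettled pair on which $H$ and $H'$ differ. It contains no anchor and is not contained in $B$. We show that it is covered.

(i) Suppose it is an edge of $H'$ only. It has the form $ub$ with $u\notin B$ and $b\in B$, and the gap of $b$ is to the left of the gap of $u$. Let $j$ be the left end of the gap of $u$. Then $b\in P_j$. The vertex $u$ straddles $j$, since otherwise $p(u)>j$ by (P2) and the pair would be settled. By (P3), $x_j\prec u$, so $b\notin N_H(x_j)$. Thus $x_jb\in D$.

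(ii) Suppose it is an edge of $H$ only. We can write it as $uw$, where $u\notin B$, the gap of $u$ has a right end $j$, and $w\notin P_j$. Again $u$ straddles $j$, since otherwise the pair would be settled. By (P3), $u\prec x_j$, so $w\in N_H(x_j)$. Thus $x_jw\in D$.

By (P4), the number of modified pairs increases by at most $m-(|D|-m)+|D|/2\le0$. ∎

**Theorem 4.7.** *Threshold Editing has a kernel with at most $342k+4$ vertices.*

*Proof.* We show that Rule 4.2 applies to every Yes-instance with $n>342k+4$. Let $H$ be a threshold graph that differs from $G$ on a set $F$ of at most $k$ pairs, and consider $\mathcal F_0^H$.

A conflict exposed in $\mathcal F_0^H$ is settled in $\mathcal F_0$ and is not in $D$. On it $H$ agrees with $R$, so it belongs to $F$. Thus $\mathrm{ex}(\mathcal F_0^H)\le k$.

An unfaithful anchor meets $F$. If $a\in Y$ straddles a cut $j$, then (5) and the definition of $p(a)$ give

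$$|N(a)|<|P_j|<|N_H(a)|\qquad\text{or}\qquad|N_H(a)|<|P_j|\le|N(a)|.$$

The sizes $|P_j|$ are distinct, so $a$ straddles at most $\deg_F(a)$ cuts. The price of $\mathcal F_0^H$ is therefore at most $\sum_{u\in V}\deg_F(u)\le2k$, and $\mu_{12}(\mathcal F_0)\le14k$.

By Lemma 3.5, the frame of Rule 4.2 drops cuts of total size at most $168k<|X|$. Hence it has an anchor. The algorithm applies the rule, recomputing the layout each time, until $n\le342k+4$. It answers No if at some point the nested set or the anchor does not exist. ∎

## 5 Conclusion

We have given linear vertex kernels for Feedback Arc Set in multipartite tournaments, for the three edge modification problems to threshold graphs, and for their bipartite counterparts. Theorem 3.11 also has a purely combinatorial consequence: every multipartite tournament $T$ has an induced subdigraph on at most $580\,\mathrm{fas}(T)$ vertices with the same minimum feedback arc set size.

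Several questions remain. Our proofs do not cover modification to chain graphs when the bipartition is not prescribed, where the quadratic bounds of [8] still stand. They also do not cover arc weights in multipartite tournaments, because the count in (P4) relies on every pair having unit cost. Finally, it would be interesting to know whether $k$-FASBT has a kernel with a constant close to the $2+\epsilon$ of [3].
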